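# Warm-Start Quantum Policy Iteration Without a Condition Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum policy iteration encodes the value function of a policy in a quantum state and reads it out by $\ell_\infty$-tomography. Its scalability has been argued from the conditioning of the underlying linear system. We give a warm-start algorithm that reaches the same accuracy without preparing this state. If every state has at most $D$ predecessors, it finds a policy with error $\epsilon\|Q_*\|_2$ using $\tilde O(\sqrt D\,H^2/\epsilon^2)$ quantum queries in total, where $H$ is the effective horizon. Neither the number of states nor the condition number enters the bound. The dependence on $D$ and $\epsilon$ is optimal, and a classical variant is optimal in $D$, $H$ and $\epsilon$. In contrast, preparing the value state of a local environment of size $N$ can require $N^{1/4-o(1)}$ queries. We also determine the worst-case condition number within a factor of $10$.

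## I. Introduction

Policy iteration solves a reinforcement learning problem by alternating between evaluating and improving a policy. Evaluation is a linear system of equations (LSE) with one unknown per state-action pair, which makes it a natural target for quantum linear algebra. Cherrat et al. [1] proposed a fault-tolerant solver followed by $\ell_\infty$-tomography. Meyer et al. [2] substituted a variational solver [3] and reused its parameters between iterations. In simulations, their warm-start algorithm WS-VarQPI needed about $30\%$ fewer training steps than its randomly initialized counterpart.

Both proposals scale only if the condition number $\kappa$ of the LSE is small. Meyer et al. showed that the bound on $\kappa$ in [1] does not hold for generic environments. For local dynamics and a fixed discount factor they proved $\kappa=O(\sqrt{N\log N})$, and their numerical data suggested $O(\log N)$. The scalability of the approach was therefore left open.

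**Contribution.** We show that the intended scalability is attainable for all local environments with non-negative rewards, but not through the value state. Let $H=1/(1-\gamma)$, and let $D$ bound the number of state-action pairs that lead to any one state.

1. *Algorithm (Thm. 1).* Local quantum policy iteration (LocQPI) finds a policy whose error is at most $\epsilon\|Q_*\|_2$ at every state. This is the error scale of $\ell_\infty$-tomography with accuracy $\epsilon$. All iterations together take $\tilde O(\sqrt D H^2/\epsilon^2)$ quantum queries, or $\tilde O(DH^2/\epsilon^2)$ classical ones.
2. *Optimality (Thm. 2).* Every classical algorithm needs $\Omega(DH^2/\epsilon^2)$ queries, and every quantum algorithm needs $\Omega(\sqrt D H/\epsilon^2)$. For fixed $\gamma$, the quantum advantage is thus quadratic in $D$, up to logarithmic factors.
3. *Separation (Thm. 3).* On some local environments, every routine that prepares the value state needs $N^{1/4-o(1)}$ queries. On these environments LocQPI needs $O(\sqrt{\log N})$ for fixed $\gamma$ and $\epsilon$.
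4. *Conditioning (Thm. 4).* We determine the largest possible $\kappa$ within a factor of $10$. This sharpens the bound of [2] and shows that the suggested logarithmic bound fails in the worst case.

The quantum dependence on $H$ remains open between $H$ and $H^2$. All results are proved, and no experiments are reported.

**Related Work.** If its conditioning assumption is granted, the routine of [1] prepares one value state with $\tilde O(\mu H)$ calls to a block-encoding of normalization $\mu\ge\sqrt{|\mathcal A|}$. The approximate policy iteration bound used there loses a factor $H^2$ in accuracy. Together these give $\tilde O(\mu H^5/\epsilon^2)$ calls *per iteration* for the error above. For local dynamics, Thm. 1 gives $\tilde O(\sqrt{|\mathcal A|}H^2/\epsilon^2)$ queries *in total*, with no such assumption. Recent solvers replace $\kappa$ by an effective condition number [4], and Thm. 3 applies to them as well. Quantum algorithms for generative models [5], [6] need no predecessor access, but their cost is linear in the number of states.

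LocQPI builds on known ideas. Propagating value changes to predecessors is prioritized sweeping [7]. Bounding the work by the progress of each update goes back to the local PageRank algorithm of Andersen et al. [8], which has been adapted to the evaluation of a fixed policy [9] and to diagonally dominant systems [10]. Monotone value estimates that certify a policy appear in [11]. Replacing state preparation by squared-entry sampling follows Tang [12]. Our additions are the worst-case $\ell_2$ analysis for optimal control, a stopping rule that needs no knowledge of $\|Q_*\|_2$, and the lower bounds.

Sec. II describes the setting and the algorithm, and Sec. III proves its guarantee. Sec. IV contains the lower bounds, and Sec. V concludes. The condition number is treated in the appendix.

## II. Preliminaries and Method Description

We consider a finite Markov decision process with states $\mathcal S$, actions $\mathcal A$, transition probabilities $p(s'|s,a)$ and discount factor $\gamma\in(0,1)$. We write $N=|\mathcal S||\mathcal A|$. The vector $R\neq0$ of expected rewards is non-negative. This is assumed in [1]. It is also implicit in the count-based improvement step of [2], because measurement counts do not reveal signs.

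### A. Direct Policy Iteration

For a deterministic policy $\pi$, let $P_\pi$ be the induced transition matrix on state-action pairs. The state-action values solve
$$A_\pi Q_\pi=R,\qquad A_\pi=\mathbb I-\gamma P_\pi .$$
We write $V_\pi(s)=Q_\pi(s,\pi(s))$, and $Q_*$, $V_*$ for the optimal values. Since $0\le R\le Q_*$ and $V_*(s)=\max_aQ_*(s,a)$,
$$\|R\|_2\le\|Q_*\|_2,\qquad \|V_*\|_2\le\|Q_*\|_2. \tag{1}$$

The routines of [1], [2] prepare the state $|Q_\pi\rangle\propto Q_\pi$ and estimate its amplitudes to accuracy $\epsilon$. This determines the entries of $Q_\pi$, up to normalization, with error $\epsilon\|Q_\pi\|_2$. We measure errors on the same scale.

**Definition 1 (accurate policy).** A policy $\pi$ is *$\epsilon$-accurate* if $V_*(s)-V_\pi(s)\le\epsilon\|Q_*\|_2$ for all states $s$.

Like tomography, this guarantee is weak in absolute terms when $\|Q_*\|_2$ is large. Sec. III-B also gives a version with absolute error.

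### B. Access to Local Dynamics

If $p(y|s,a)>0$, we call $(s,a)$ a *predecessor* of $y$, and $y$ a *successor* of $(s,a)$. Every state has at most $D$ predecessors, and every pair has at most $b$ successors. The *local dynamics* of [2] allow at most $\log_2|\mathcal S|$ successors per pair and at most $\log_2|\mathcal S|$ predecessors per state and action. They therefore satisfy
$$b\le\log_2|\mathcal S|,\qquad D\le|\mathcal A|\log_2|\mathcal S| .$$

**Definition 2 (queries).**

- A *row query* maps $(s,a)$ to $R(s,a)$ and the list of successors with their probabilities.
- A *predecessor query* maps $(y,i)$ to the $i$-th predecessor of $y$, or reports that there is none.
- A *reward sample* returns $(s,a)$ with probability $R(s,a)^2/\|R\|_2^2$.

Quantum algorithms may make the first two queries in superposition, and may prepare $|R\rangle$ at unit cost.

This is the row and column access of sparse quantum linear algebra. A reward sample is one measurement of the right-hand side $|R\rangle$ that an LSE solver requires.

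### C. Local Quantum Policy Iteration with Warm Start

The algorithm keeps a sparse table $V$, initially zero, and a policy $\pi$, initially a default action. The *backup* of a pair is
$$B_V(s,a)=R(s,a)+\gamma\sum_{s'}p(s'|s,a)V(s').$$
The pair is *$\theta$-violated* if $B_V(s,a)>V(s)+\theta$. An *update* at $(s,a)$ sets
$$\pi(s)\gets a,\qquad V(s)\gets B_V(s,a).$$
An update is thus a policy improvement at one state, followed by one evaluation step. The warm start consists in keeping $V$ when the policy or the threshold $\theta$ changes.

**Algorithm 1 (LocQPI).** The inputs are an accuracy $\epsilon\in(0,1)$ and a failure probability $\zeta\in(0,1)$. Set $\eta=\epsilon/H$.

1. Draw $\lceil\eta^{-2}\ln(2/(\eta^2\zeta))\rceil$ reward samples. Let $Z$ be the set of sampled pairs, and store their rows. Set $\theta\gets\max_{(s,a)\in Z}R(s,a)$.
2. Repeat the following *phase*.
   - (a) Set $\theta\gets\theta/2$ and $W\gets\{s:V(s)>0\}$.
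   - (b) Go once through $Z$, and update at each pair that is $\theta$-violated.
   - (c) While $W\ne\emptyset$, pick $y\in W$ and *search* its predecessors for a $\theta$-violated pair. If one is found, update at it. Otherwise remove $y$ from $W$.

Every update at $(s,a)$ also inserts $s$ into $W$. After every halving of $\theta$ and after every update, the algorithm stops and returns $(V,\pi)$ if
$$2\theta\le\eta\|V\|_2. \tag{2}$$

The search is the only quantum subroutine. Testing one predecessor takes $O(1)$ queries and at most $b+1$ look-ups in $V$. A classical scan therefore costs $O(D)$ queries. Grover search for an unknown number of solutions [13] costs $O(\sqrt D)$ queries, and finds a solution with constant probability if one exists. We check every returned pair classically, so the only possible error is to overlook a violated pair.

## III. End-to-End Guarantee

We first bound the number of updates over all policies together, and then derive the total cost.

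### A. Warm-Start Initialization

**Proposition 1.** Start from $V=0$ and any policy. Perform $n$ updates in any order, each at a pair that is $\theta$-violated at that time, where $\theta>0$. Then:

1. $V\le V_\pi\le V_*$.
2. $n\le\|V\|_2^2/\theta^2$ and $n\le\sum_s\lfloor V_*(s)/\theta\rfloor$.
3. If at some moment no pair is $\xi$-violated, with $\xi\ge0$, then $V_*-V\le H\xi$ from that moment on.

*Proof.* Updates only increase $V$, and hence only increase backups. The inequalities $V(s)\le B_V(s,\pi(s))$ hold initially because $R\ge0$. An update at $s$ sets $V(s)$ to the old backup of the new action, so it preserves all of them. Thus $V\le\mathcal T_\pi V$ for the Bellman operator $\mathcal T_\pi$ of the current policy. Iterating this monotone contraction gives $V\le V_\pi\le V_*$.

If state $s$ was updated $n_s$ times, then $n_s\theta\le V(s)\le V_*(s)$. Both bounds in the second statement follow, since $\sum_sn_s^2\ge\sum_sn_s=n$.

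Finally, let $\mathcal T$ be the Bellman optimality operator. If no pair is $\xi$-violated, then $\mathcal TV\le V+\xi$. By induction, $\mathcal T^kV\le V+\xi\sum_{i<k}\gamma^i$, and letting $k\to\infty$ gives $V_*\le V+H\xi$. Later updates only increase $V$. ∎

This is the benefit of the warm start. All policies draw on the same budget of updates, so no factor for the number of policy iterations appears.

### B. Up-Scaling to Arbitrary Environments

We call a run *good* if $Z$ contains every pair with $R(s,a)\ge\eta\|R\|_2$ and no search overlooks a violated pair.

**Proposition 2.** In a good run, no pair is $\max\{\theta,\eta\|R\|_2\}$-violated at the end of step 1 or at the end of any completed phase. Here $\theta$ is the threshold at that moment.

*Proof.* After step 1, every backup equals the reward. It is at most $\theta$ on $Z$ and less than $\eta\|R\|_2$ elsewhere. Now fix a completed phase and a pair $(s,a)$.

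Suppose first that some successor of $(s,a)$ has a positive value at the end of the phase. Consider the last update of a successor during the phase, or step (a) if there is no such update. At that moment some successor $y$ lies in $W$, and $B_V(s,a)$ does not change afterwards. Later $y$ is removed from $W$, and at that time $(s,a)$ is not $\theta$-violated. This remains true because $V(s)$ never decreases.

Otherwise $B_V(s,a)=R(s,a)$ throughout the phase. If $(s,a)\in Z$, step (b) leaves it not $\theta$-violated. If $(s,a)\notin Z$, its backup is less than $\eta\|R\|_2$. ∎

**Theorem 1.** With probability at least $1-\zeta$, LocQPI returns $(V,\pi)$ with
$$V_*-\epsilon\|Q_*\|_2\;\le\;V\;\le\;V_\pi\;\le\;V_* .$$
In particular, $\pi$ is $\epsilon$-accurate. The algorithm makes at most $4H^2/\epsilon^2+1$ updates. With $\Lambda=\ln(2H/(\epsilon\zeta))$, its number of queries is
$$O\!\left(\frac{\sqrt D\,H^2}{\epsilon^2}\,\Lambda\right)\ \text{with quantum search},\qquad O\!\left(\frac{(D+\Lambda)H^2}{\epsilon^2}\right)\ \text{with classical search}.$$

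*Proof.* We first bound the cost. This part holds in every run, good or not.

Just before any update, test (2) has failed, so $\|V\|_2<2\theta/\eta$. All earlier updates used thresholds of at least the current $\theta$. By Prop. 1 there were fewer than $4/\eta^2$ of them. The total number of updates is therefore $n\le4/\eta^2+1$.

Let $x_j$ be the value of $\|V\|_2/\theta$ at the end of the $j$-th completed phase. Then:

- $x_j<2/\eta$, because the last test in that phase failed.
- $x_{j+1}\ge2x_j$, because $\theta$ halves and $V$ does not decrease.
- $x_1\ge1$, because the largest sampled reward forces an update in the first phase.

Hence there are $O(\log(2/\eta))$ phases, and $\sum_jx_j^2\le16/(3\eta^2)$.

At the end of phase $j$, every non-zero entry of $V$ exceeds $\theta$. Step (a) of the next phase thus inserts at most $x_j^2$ states into $W$. Each search ends in an update or a removal, and there are no more removals than insertions. The number of searches is therefore at most
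$$2n+\frac{16}{3\eta^2}\le\frac{16}{\eta^2}.$$

We repeat each Grover search $O(\Lambda)$ times, so that it fails with probability at most $\zeta\eta^2/32$. Step 1 takes $O(\Lambda/\eta^2)$ queries, and step (b) uses only stored rows. This gives both query bounds.

Next we bound the failure probability. At most $\eta^{-2}$ pairs have $R(s,a)\ge\eta\|R\|_2$. Each is drawn with probability at least $\eta^2$ per sample, and so is missed with probability at most $\eta^2\zeta/2$. A union bound over these pairs and over all searches shows that the run is good with probability at least $1-\zeta$.

Finally, suppose a good run stops with threshold $\theta$. The preceding phase, or step 1, ended with threshold $2\theta$. By Prop. 2, no pair was then $\xi$-violated, where $\xi=\max\{2\theta,\eta\|R\|_2\}$. From (1), (2) and $0\le V\le V_*$ we get $\xi\le\eta\|Q_*\|_2$. Prop. 1 now gives $V_*-V\le H\eta\|Q_*\|_2=\epsilon\|Q_*\|_2$, together with $V\le V_\pi\le V_*$. ∎

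The policy differs from the default action on at most $4H^2/\epsilon^2+1$ states, so it can be output as a short list. Counting arithmetic operations at unit cost, the running time exceeds the query bound by a factor $b\cdot\mathrm{polylog}(NH/(\epsilon\zeta))$. For the quantum version, this statement about time assumes coherent read access to the table $V$. The query bound does not.

The theorem also covers the evaluation step alone. Regard $P_\pi$ as a single-action environment whose states are the state-action pairs. It has at most $D$ predecessors per state, so LocQPI returns $Q_\pi$ with entrywise error $\epsilon\|Q_\pi\|_2$, whatever the value of $\kappa(A_\pi)$.

For an absolute error $\delta$, suppose the pairs with reward above $\delta/H$ are known, and take them as $Z$. Run one phase with $\theta=\delta/H$ and without test (2). By the proofs of Props. 1 and 2, this gives $V_*-V_\pi\le\delta$ after at most
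$$\sum_s\lfloor HV_*(s)/\delta\rfloor$$
updates and twice as many searches. On a `FrozenLake` grid with one goal, at most $4t$ states lie at distance $t$ from the goal, and each has value at most $\gamma^{t-1}$. The bound is then at most $4H^3/\delta$, for a grid of any size.

## IV. Resource Analysis of Quantum Subroutine

We now show that Thm. 1 is close to optimal, and that it cannot be matched by a routine that prepares $|Q_\pi\rangle$.

### A. Lower Bounds for Finding a Policy

We use the following standard direct-sum bound and include its proof for completeness.

**Proposition 3.** Let the input consist of $K$ groups of $m\ge4$ bits, with exactly one marked bit per group. Finding all marked bits with probability $2/3$ takes at least $Km/24$ classical queries, and $\Omega(K\sqrt m)$ quantum queries.

*Proof.* For the classical bound, it suffices to consider a deterministic algorithm and independent uniform marks. Fix all groups but one, and follow the run in which every queried bit of the remaining group is unmarked.

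Suppose the algorithm finds the mark of that group with at most $m/4$ queries to it. Then the mark is among the first $\lfloor m/4\rfloor$ positions that this run queries in the group, or it is the position that this run outputs. This has probability at most $1/4+1/m\le1/2$. Each group therefore receives more than $m/4$ queries with probability at least $1/6$. Summing over the groups gives the bound.

For the quantum bound we use the adversary theorem of Ambainis [14]. Let $X$ and $Y$ be sets of inputs with different answers, and take a relation between them in which every input has at least $r$ partners. Let $\ell_{x,i}$ count the partners of $x$ that differ from $x$ in bit $i$. If $\ell_{x,i}\ell_{y,i}\le\ell$ for all related $x,y$ with $x_i\ne y_i$, then $\Omega(r/\sqrt\ell)$ queries are necessary.

Split the inputs into $X$ and $Y$ by the parity of the sum of the marked positions. Relate two inputs if they differ in exactly one group. Then $r\ge K\lfloor m/2\rfloor$. If bit $i$ is marked in $x$ and not in $y$, then $\ell_{x,i}\le m$ and $\ell_{y,i}=1$. Hence we can take $\ell=m$. ∎

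**Theorem 2.** There is an absolute constant $D_0$ such that the following holds for all $D\ge D_0$, $\gamma\ge1/2$ and $\epsilon\le1/48$. Finding an $\epsilon$-accurate policy with probability $2/3$ requires
$$\Omega(DH^2/\epsilon^2)\ \text{classical queries},\qquad\Omega(\sqrt D\,H/\epsilon^2)\ \text{quantum queries}.$$
This holds even for local dynamics with $b=2$, when the rewards and all predecessor lists are known.

*Proof.* Set
$$k=\lfloor D/3\rfloor,\quad C=\lceil H^2\rceil,\quad K=\lfloor(48\epsilon)^{-2}\rfloor,\quad\tau=\frac1{16Hk}.$$
The environment has $k$ actions and consists of $K$ groups of $C$ cells. Cell $c$ has three states $u_c,w_c,z_c$. In each group, exactly one of the $m=Ck$ pairs $(w_c,a)$ is marked. The dynamics are as follows.

- At $u_c$, the first action pays $1/H$ and leads to $w_c$. All other actions lead to $z_c$.
- At $w_c$, a marked action leads to $u_c$ with probability $1-\tau$, and an unmarked action does so with probability $\tau$. The remaining probability goes to $z_c$.
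- The state $z_c$ is absorbing.

There are no other rewards. Each state has at most three predecessors per action, and at most $3k\le D$ in total. The rewards and predecessor lists do not depend on the marks, and each row depends on at most one bit.

We next bound the values. All of them are at most $1$, since rewards are at most $1/H$. Every unmarked pair has $Q_*(w_c,a)\le\tau$. In a cell without a mark, $V_*(u_c)\le1/H+\tau\le2/H$. In a cell with a mark, $\tau\le1-\gamma$ gives
$$V_*(u_c)=\frac{1-\gamma}{1-\gamma^2(1-\tau)}\ge\frac13,\qquad V_*(w_c)=\gamma(1-\tau)V_*(u_c)\ge\frac18 .$$
Since $H\ge2$, we have $C\le\frac54H^2$. Each group therefore contributes at most
$$2+C\left(4/H^2+k\tau^2\right)\le9$$
to $\|Q_*\|_2^2$. Hence $\epsilon\|Q_*\|_2\le3\epsilon\sqrt K\le1/16$.

An $\epsilon$-accurate policy thus has $V_\pi(w_c)\ge1/16>\tau$ in every marked cell, so it selects the marked action there. It leaves only the $C$ candidates $(w_c,\pi(w_c))$ in each group, exactly one of which is marked. All marks can then be found with $KC$ further classical queries, or with $O(K\sqrt C)$ further quantum queries by exact Grover search [15].

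Suppose the policy was found with $q$ queries. A query to the environment can be simulated with one classical or two quantum queries to the bits. Prop. 3 then gives, respectively,
$$q+KC\ge KCk/24,\qquad 2q+O(K\sqrt C)=\Omega(K\sqrt{Ck}).$$
Once $k$ exceeds an absolute constant, these imply $q=\Omega(KCk)$ and $q=\Omega(K\sqrt{Ck})$. ∎

For $D\ge\Lambda$, the classical complexity is therefore $\Theta(DH^2/\epsilon^2)$. For fixed $\gamma\ge1/2$, the quantum complexity is $\tilde\Theta(\sqrt D/\epsilon^2)$.

### B. Cost of Preparing the Value State

A large condition number leaves room for a better solver or a preconditioner. The next result excludes both. It counts all queries, including those used for training and for decomposing $A_\pi$ into unitaries.

**Theorem 3.** Fix $\gamma\in(0,1)$. For all large $N$ there is a family of deterministic single-action environments with $N$ states, $D\le\log_2N$ and $\|Q_\pi\|_2\le\sqrt{3H}/\gamma$, on which preparing $|Q_\pi\rangle$ within trace distance $1/6$ requires $N^{1/4-o(1)}$ quantum queries.

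*Proof.* Let $d=\lfloor\log_2N\rfloor-1$ and $\rho=\gamma\sqrt d$. For large $N$ we have $\rho>1$, and $\lambda=\ln(1/\gamma)/\ln\rho$ tends to $0$. For an integer $h\ge H$, put
$$h'=h+\lceil\lambda(h+1)\rceil,\qquad m=d^h .$$

A goal state pays reward $1$ and moves to an absorbing state. A path of $\ell$ edges leads to the goal from the root of a complete $d$-ary tree of depth $h$. Exactly one of the $m$ leaves of this tree is marked. For each leaf $z$ there is a separate complete $d$-ary tree of depth $h'$. Its root moves to $z$ if $z$ is marked, and stays in place otherwise. In all trees, every other state moves to its parent.

Each state has at most $d+1$ predecessors. Each query depends on the mark of at most one leaf.

A state at distance $t$ from the goal has value $\gamma^t$, and a state that never reaches the goal has value $0$. The first tree and the tree attached to the marked leaf thus contribute $\gamma^{2\ell}M_1$ and $\gamma^{2\ell}M_2$ to $\|Q_\pi\|_2^2$, where
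$$M_1=\sum_{t=0}^h\rho^{2t}\ge H,\qquad M_2=\gamma^{2(h+1)}\sum_{t=0}^{h'}\rho^{2t}\ge\gamma^{2(h+1)}\rho^{2(h'-h)}M_1\ge M_1 .$$
The path contributes at most $H$. Choose the largest $\ell\ge0$ with $\gamma^{2\ell}M_2\ge H$. The attached tree then carries at least one third of $\|Q_\pi\|_2^2$, and $\|Q_\pi\|_2^2\le3H/\gamma^2$.

Since $\ell=O(h'\log d)$, the construction has $O(d^{h+h'})=O(d^{1+\lambda}m^{2+\lambda})$ states. Take the largest $h$ for which it has at most $N$ states, and pad it with isolated absorbing states. Then $m\ge N^{1/2-o(1)}$.

Measuring the prepared state gives a member of the attached tree with probability at least $1/3-1/6=1/6$. This identifies the marked leaf. Finding one marked item among $m$ with constant probability requires $\Omega(\sqrt m)$ quantum queries [16]. ∎

On this family $\|Q_\pi\|_2=O(1)$. For any fixed $\epsilon$, LocQPI therefore computes all values to absolute error $O(\epsilon)$ with $O(\sqrt{\log N})$ queries.

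## V. Conclusion

We introduced LocQPI, a warm-start policy iteration whose total query cost is independent of the number of states and of the condition number. It attains the accuracy of $\ell_\infty$-tomography on every local environment with non-negative rewards. This includes environments on which preparing the value state takes exponentially many queries in the number of qubits.

The results also delimit the quantum advantage. If $D$, $H$ and $1/\epsilon$ are polylogarithmic in $N$ and reward samples are available classically, an $\epsilon$-accurate policy can be found classically with polylogarithmically many queries. A quadratic advantage in $D$ remains, and it is provable.

The quantum search needs coherent access to the environment and to the value table, so we make no claim about near-term hardware. Future work could close the factor $H$ between the quantum bounds and extend the analysis to signed rewards.

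## Appendix: Bounds on Condition Number

The bound in Thm. 1 of [2] is derived for row-stochastic matrices with at most $d=\log_2N$ non-zero entries per column. We treat every $d$. With several actions, the upper bound below applies to $A_\pi$ with $d=D$.

**Theorem 4.** Let $2\le d\le N$ be integers, and define
$$F=\sum_{t\ge0}\gamma^t\sqrt{\min\{d^t,N\}},\qquad \bar\kappa=(1+\gamma\sqrt d)\,F .$$
Every row-stochastic $N\times N$ matrix $P$ with at most $d$ non-zero entries per column satisfies $\kappa(\mathbb I-\gamma P)\le\bar\kappa$. The deterministic dynamics $s\mapsto\lfloor s/d\rfloor$ on $\{0,\dots,N-1\}$ belong to this class and satisfy $\kappa(\mathbb I-\gamma P)\ge\bar\kappa/10$.

*Proof.* Write $A=\mathbb I-\gamma P$, $G=A^{-1}=\sum_t\gamma^tP^t$ and $\rho=\gamma\sqrt d$.

We begin with the upper bound. The rows of $P^t$ sum to $1$, and its columns sum to at most $\min\{d^t,N\}$. The inequality $\|M\|_2^2\le\|M\|_1\|M\|_\infty$ gives $\|P^t\|_2\le\sqrt{\min\{d^t,N\}}$. Hence $\|G\|_2\le F$ and $\|A\|_2\le1+\rho$.

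For the lower bound, let $(Pv)(s)=v(\lfloor s/d\rfloor)$ and $n=\lceil\log_dN\rceil-1$, so that $d^n<N\le d^{n+1}$. Then
$$F=\sum_{t<n}\rho^t+\rho^n+\sqrt N\sum_{t>n}\gamma^t. \tag{3}$$
The vector $P^te_0$ is the indicator of $\{s<\min\{d^t,N\}\}$. All terms of $Ge_0=\sum_t\gamma^tP^te_0$ are non-negative, so each of the last two terms of (3) is at most $\|Ge_0\|_2\le\|G\|_2$.

To bound the first term, assume $n\ge1$. For $1\le j\le n$, let $v_j$ be the normalized indicator of $\{d^{j-1}\le s<d^j\}$. These vectors are orthonormal. The $n\times n$ matrix $T_{ij}=\langle v_i,Gv_j\rangle$ has entries $\rho^{i-j}$ for $i\ge j$ and $0$ otherwise, and $\|T\|_2\le\|G\|_2$.

If $\rho\le1$, testing with the uniform unit vector and applying Chebyshev's sum inequality gives
$$\|T\|_2\ge\sum_{t<n}\Big(1-\frac tn\Big)\rho^t\ge\frac12\sum_{t<n}\rho^t .$$
If $\rho>1$, let $q=\lceil n/2\rceil$. The last $q$ rows and first $q$ columns of $T$ form a rank-one block, whose norm is
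$$\rho^{n-1}\sum_{t<q}\rho^{-2t}\ge\frac12\rho^{n-1}\sum_{t<n}\rho^{-t}=\frac12\sum_{t<n}\rho^t .$$
In both cases, (3) gives $F\le4\|G\|_2$.

Finally, $Ae_{N-1}=e_{N-1}$, and $Ae_0$ has $d-1\ge d/2$ entries equal to $-\gamma$. Thus $\|A\|_2\ge\max\{1,\rho/\sqrt2\}\ge(1+\rho)/(1+\sqrt2)$. The claim follows from $4(1+\sqrt2)<10$. ∎

Let $\alpha=\ln(1/\gamma)/\ln d$. For fixed $\gamma$ and $d$, Eq. (3) shows that the worst-case condition number has three regimes:
$$\max_P\kappa=\begin{cases}\Theta(1),&\gamma^2d<1,\\ \Theta(\log N),&\gamma^2d=1,\\ \Theta(N^{1/2-\alpha}),&\gamma^2d>1.\end{cases}$$
At the discount factor $\gamma=0.9$ used in [2], two predecessors per state already allow polynomial growth, with exponent about $0.348$.

For fixed $\gamma$ and $d=\lfloor\log_2N\rfloor$, the worst case is $\Theta(N^{1/2-\alpha}\sqrt{\log N})$. This improves the proved bound of [2] by a factor $N^\alpha=2^{\Theta(\log N/\log\log N)}$. It also shows that the empirical $O(\log N)$ bound does not extend to all deterministic local dynamics. The numerical data of [2] concern random systems and are not contradicted.

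Poor conditioning also occurs in ordinary goal-reaching tasks. Consider deterministic dynamics with at least two actions, and a single rewarded pair with reward $1$. Suppose $n_\ell$ states can reach the state of that pair within $\ell$ steps. For an optimal policy $\pi_*$, the matrix $P_{\pi_*}$ has a zero column, so $\|A_{\pi_*}\|_2\ge1$. Therefore
$$\kappa(A_{\pi_*})\ge\frac{\|Q_*\|_2}{\|R\|_2}\ge\gamma^\ell\sqrt{n_\ell}.$$
Whenever $n_\ell$ grows much faster than $\gamma^{-2\ell}$, the system to which policy iteration converges is ill-conditioned, whatever the conditioning of the initial policy. Thm. 1 is unaffected by this.
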